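\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\e}{\epsilon}
\newcommand{\poly}{{\mathcal P}}
\newcommand{\schw}{{\mathcal S}}
\newcommand{\test}{{\mathcal D}}
\newcommand{\cdist}{{\mathcal E}^\prime}
\newcommand{\hol}{{\mathcal O}}
\newcommand{\pw}{{\mathcal H}}
\newcommand{\pwslow}{{\mathcal H}^{\textup{pol}}}
\newcommand{\pwexp}{{\mathcal H}^{\textup{exp}}}
\newcommand{\refls}{{\mathcal R}}
\newcommand{\kreg}{K^{\textup{reg}}}
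\newcommand{\Exp}{{\textup{Exp}_G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\co}{\operatorname{co}}

\begin{document}

\title[Geometric Paley--Wiener theorems for the Dunkl transform]{Geometric Paley--Wiener theorems for the Dunkl transform: all reflection groups and all regular multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove de Jeu's conjecture that, for every finite real reflection group, the Dunkl transform maps the test functions supported in an invariant compact convex set onto the classical Paley--Wiener space of that set. The conjecture concerns multiplicities with non-negative real part. We extend the transform to all regular complex multiplicities and prove the theorem in this larger range, for test functions and for distributions. The theorem for distributions has no analogue at any singular multiplicity.

The proof rests on an elementary estimate for the inverse of Dunkl's intertwining operator, which also holds for complex reflection groups. For these groups we obtain a Paley--Wiener theorem for analytic functionals, and we show that the intertwining operator is an automorphism of the holomorphic functions on every invariant convex domain.
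\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

The operators of Dunkl \cite{diffdiff} form a commuting deformation of the directional derivatives, depending on a finite reflection group $G$ and a multiplicity function $k$. Their joint eigenfunctions define an analogue $D_k$ of the Fourier transform, whose Plancherel and inversion theorems are due to Dunkl \cite{hankel} and de Jeu \cite{dunkltransform}. Paley--Wiener theory has been slower to develop. In the classical case one recovers the convex hull of the support of a function from the growth of its transform by shifting a contour. For the Dunkl transform this argument is obstructed, since the weight function is in general not holomorphic and the kernel grows in all directions of a $G$-orbit at once.

De Jeu nevertheless conjectured \cite[Conjecture~4.1]{paleywiener} that, if $\Re k\geq 0$ and $S$ is a non-empty $G$-invariant compact convex set, then $D_k$ is an isomorphism between the space $\test(S)$ of test functions supported in $S$ and the classical Paley--Wiener space $\pw_S$. He proved this in three cases \cite[Theorems~4.10, 4.11 and~4.15]{paleywiener}: when $S$ is a ball centered at the origin, when all multiplicities are strictly positive integers, and when $G$ is a Weyl group and $S$ is an intersection of convex hulls of orbits. Amri, Anker and Sifi \cite[Section~3]{aas} extended the third result, for $k\geq 0$, to all invariant compact convex neighborhoods of the origin. This essentially settles the conjecture for Weyl groups. Their proof, like that of de Jeu, takes a limit in Opdam's trigonometric theory \cite{gradhecke}, which requires a crystallographic root system. General proofs were proposed by Trim\`eche \cite{trimeche2, trimeche3}, but de Jeu pointed out errors in both \cite{remarks1, remarks2}. As far as we know, the conjecture has remained open for $H_3$, $H_4$ and the non-crystallographic dihedral groups, and the crystallographic hypothesis is still found in applications such as \cite{brennecken}.

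In this paper we prove the conjecture, and we show that neither the condition $\Re k\geq 0$ nor the reality of the group is essential for results of this kind. Recall that $k$ is \emph{regular} if the constants are the only polynomials annihilated by all Dunkl operators. This excludes only a hypersurface in the space of complex multiplicities. Our results are the following.

\begin{itemize}
\item For every finite real reflection group, every regular $k$ and every non-empty invariant compact convex set $S$, the Dunkl transform is a topological isomorphism between $\test(S)$ and $\pw_S$ (Theorem~\ref{thm:pw}). Outside the range $\Re k\geq 0$ the transform is defined by analytic continuation.
\item The corresponding statement holds for distributions (Theorem~\ref{thm:pwdist}). The regularity of $k$ and the invariance of $S$ are necessary, in the sense of Propositions~\ref{prop:singular} and~\ref{prop:invariance}.
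\item For every finite complex reflection group and every regular $k$, the corresponding statement holds for analytic functionals carried by an invariant compact convex subset of $\C^N$ (Theorem~\ref{thm:pwcomplex}).
\end{itemize}

The extension beyond $\Re k\geq 0$ and the theorem for analytic functionals appear to be new also for Weyl groups of higher rank.

The difficulty in the conjecture lies with the \emph{inverse} $W_k$ of Dunkl's intertwining operator $V_k$. For $k\geq 0$ much is known about $V_k$ itself. R\"osler \cite{positivity} showed that $f\mapsto V_kf(x)$ is a probability measure on the convex hull $\co(Gx)$, and the absolute continuity of these measures has recently been studied by Langen \cite{langen} and settled by Jiang, Jing, Liu and Wang \cite{chains}. What is needed here is that $f\mapsto W_kf(x)$ is also supported in $\co(Gx)$.

To see why this is so, one applies a Dunkl operator to an ordinary exponential with frequency $\mu$. The derivative multiplies it by a scalar. Each reflection term replaces it by a superposition of exponentials whose frequencies lie on the chord joining $\mu$ to its mirror image. Such a chord runs inside the sphere of radius $|\mu|$, so the reflection terms are small in a norm with a Gaussian weight in $\mu$. Consequently they do not affect the exponential type of the Fourier transform of $f\mapsto W_kf(x)$. This argument uses no lattice and no positivity, and our proofs do not depend on any earlier Paley--Wiener theorem for the Dunkl transform.

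Section~\ref{sec:notations} fixes the notation and lists the results which we quote. Section~\ref{sec:estimates} contains the estimates for the kernels of $V_k$ and $W_k$. In Section~\ref{sec:transform} the transform and its inversion theorem are extended to regular multiplicities; a reader interested only in the original conjecture can use \cite{dunkltransform} instead. The conjecture and its extension are proved in Section~\ref{sec:pw}. Section~\ref{sec:intertwining} treats the intertwining operator on smooth functions and the theorem for distributions, and Section~\ref{sec:complex} treats complex reflection groups.

\section{Notations and previous results}\label{sec:notations}

We equip $\C^N$ with the bilinear form $(\lambda,z)=\sum_j\lambda_jz_j$ and the Hermitian norm $|\,.\,|$, and we put $\ga=\R^N$. For $\lambda\in\C^N$ we write $\lambda^*(z)=(\lambda,z)$ and $e_\lambda(z)=e^{(\lambda,z)}$. The polynomials on $\C^N$ are denoted by $\poly$, and those which are homogeneous of degree $n$ by $\poly_n$.

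A reflection is a unitary map of finite order whose fixed space is a hyperplane. Let $G\subset\textup{U}(N)$ be a finite group generated by reflections, and let $\refls$ be the set of all reflections in $G$. For $s\in\refls$ we can write
\[
z-sz=(\alpha_s,z)\beta_s\quad(z\in\C^N),
\]
where $|\alpha_s|=1$, and hence $|\beta_s|\leq 2$. We call $G$ \emph{real} if $G\subset\textup{O}(N)$. In that case we choose the $\alpha_s$ in $\ga$, in such a way that they form a positive system of roots.

Let $K$ be the vector space of conjugation invariant functions $k:\refls\to\C$. For $k\in K$ and $\xi\in\C^N$ the Dunkl operator is
\[
T_\xi f(z)=T_\xi(k)f(z)=\partial_\xi f(z)+\sum_{s\in\refls}k_s(\alpha_s,\xi)\frac{f(z)-f(sz)}{(\alpha_s,z)}.
\]
It maps $\poly_n$ into $\poly_{n-1}$. For fixed $k$ these operators commute; see \cite{diffdiff} for real groups and \cite{dunklopdam}, up to a linear change of parameters, for complex groups. The set of regular multiplicities is denoted by $\kreg$, and the other multiplicities are called singular. The formula
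\begin{equation}\label{eq:divided}
\frac{f(z)-f(sz)}{(\alpha_s,z)}=\int_0^1(\partial_{\beta_s}f)\bigl((1-t)z+tsz\bigr)\,dt
\end{equation}
shows that $T_\xi$ acts continuously on the space $\hol(\Omega)$ of holomorphic functions on an invariant convex open set $\Omega\subset\C^N$. Throughout we use the notations
\[
\kappa=\kappa(k)=\sum_{s\in\refls}|k_s|,\qquad H(\lambda,z)=\max_{g\in G}\Re(\lambda,gz).
\]

Suppose now that $G$ is real. Then $T_\xi$ acts continuously on $C^\infty(U)$ for invariant open $U\subset\ga$, on $\test(S)$ for invariant compact $S\subset\ga$, and on the Schwartz space $\schw(\ga)$, cf.\ \cite[Lemma~2.1]{dunkltransform}. On $\schw(\ga)$ we use the norms
\[
\|f\|_m=\max_{|\gamma|\leq m}\,\sup_{x\in\ga}\,(1+|x|)^m|\partial^\gamma f(x)|.
\]
Let $\psi(x)=e^{-|x|^2/2}$. The space $\poly\psi$, spanned by the Hermite functions, is dense in $\schw(\ga)$ and invariant under the Fourier transform. Let $\Delta_k$ be the sum of the squares of the Dunkl operators in the coordinate directions. For $\Re k\geq 0$ put
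\[
w_k(x)=\prod_{s\in\refls}|(\alpha_s,x)|^{2k_s},\qquad c_k=\int_\ga\psi w_k\,dx.
\]
Such $k$ are regular \cite{singpol}, and $c_k\neq 0$ \cite[Corollary~4.17]{dunkltransform}. The Dunkl kernel $\Exp(\lambda,k,\,.\,)$ is the entire solution of $T_\xi f=(\lambda,\xi)f$ $(\xi\in\C^N)$ with $f(0)=1$, and the Dunkl transform is
\begin{equation}\label{eq:classicaldef}
D_kf(\lambda)=\frac{1}{c_k}\int_\ga f(x)\Exp(-i\lambda,k,x)w_k(x)\,dx.
\end{equation}
We need the following facts from \cite{integralkernels, hankel, dunkltransform}; for parts (2) and (3) see also \cite[(2.4) and Corollary~3.2]{paleywiener}.

\begin{theorem}\label{thm:known}
Let $G$ be real.
\begin{enumerate}
\item If $k\geq 0$, then $\Exp(\lambda,k,z)=\Exp(z,k,\lambda)$.
\item If $\Re k\geq 0$, $f\in\schw(\ga)$, and $g$ is smooth with all derivatives of polynomial growth, then $\int_\ga(T_\xi f)gw_k\,dx=-\int_\ga f(T_\xi g)w_k\,dx$.
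\item If $\Re k\geq 0$ and $p\in\poly_n$, then $D_k(p\psi)=(-i)^n(e^{-\Delta_k/2}p)\psi$.
\end{enumerate}
\end{theorem}

We also need the classical theorems which are to be generalized. For a non-empty compact convex set $S\subset\C^N$, let $I_S(\lambda)=\max_{z\in S}\Re(\lambda,z)$. If $S\subset\ga$, consider the condition
\begin{equation}\label{eq:pwnorm}
\sup_{\lambda\in\C^N}(1+|\lambda|)^Me^{-I_S(\Im\lambda)}|h(\lambda)|<\infty
\end{equation}
on an entire function $h$. Those $h$ which satisfy it for all integers $M$ form the Fr\'echet space $\pw_S$. Those which satisfy it for some, possibly negative, integer $M$ form the space $\pwslow_S$. The distributions supported in $S$ are denoted by $\cdist(S)$, and the Fourier transform is normalized by $\widehat u(\lambda)=\langle u,e_{-i\lambda}\rangle$.

For $S\subset\C^N$, let $\pwexp_S$ consist of the entire functions $h$ such that, for each $\e>0$, one has $|h(\lambda)|\leq C_\e e^{I_S(\lambda)+\e|\lambda|}$. Let $S_\e$ be the closed $\e$-neighborhood of $S$ in $\C^N$. A linear functional $u$ on $\hol(\C^N)$ is an \emph{analytic functional carried by $S$} if, for each $\e>0$, one has $|\langle u,f\rangle|\leq C_\e\sup_{S_\e}|f|$.

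\begin{theorem}\label{thm:classical}
Let $S$ be non-empty, compact and convex.
\begin{enumerate}
\item \textup{(Paley--Wiener--Schwartz \cite[Theorem~7.3.1]{hormander})} If $S\subset\ga$, then the Fourier transform is a bijection from $\test(S)$ onto $\pw_S$, and from $\cdist(S)$ onto $\pwslow_S$.
\item \textup{(P\'olya--Ehrenpreis--Martineau \cite[Theorem~4.5.3]{hormandercomplex})} If $S\subset\C^N$, then the map which sends $u$ to $\lambda\mapsto\langle u,e_\lambda\rangle$ is a bijection from the analytic functionals carried by $S$ onto $\pwexp_S$.
\end{enumerate}
\end{theorem}

\section{Estimates for two kernels}\label{sec:estimates}

In this section $G$ need not be real. For arbitrary $k\in K$ we define $W_k:\poly\to\poly$ by
\[
W_kp(z)=\sum_{n=0}^\infty\frac{1}{n!}(T_z^np)(0).
\]
Then $W_k1=1$ and $W_k\poly_n\subset\poly_n$. The restriction of $W_k$ to $\poly_n$ depends polynomially on $k$, and $W_0$ is the identity. Since the $T_z$ commute and are linear in $z$, we have
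\begin{equation}\label{eq:intertwine}
\partial_\xi W_k=W_kT_\xi\quad(\xi\in\C^N).
\end{equation}

We will also use the operator $Z$ on $\C^G$ given by $(Z\Phi)_g=\sum_sk_s(\Phi_g-\Phi_{sg})$. Its norm for the Hermitian structure of $\C^G$ is at most $2\kappa$. By Euler's identity, for $p\in\poly_n$ and $z\in\C^N$,
\begin{equation}\label{eq:euler}
\bigl((T_{gz}p)(gz)\bigr)_{g\in G}=(n+Z)\bigl(p(gz)\bigr)_{g\in G}.
\end{equation}
The next lemma is known, cf.\ \cite{singpol, dunklopdam}. We include the short proof.

\begin{lemma}\label{lem:regular}
$W_k$ is bijective if and only if $k$ is regular. The set $\kreg$ is open and connected.
\end{lemma}

\begin{proof}
Let $k$ be regular and suppose that $W_k$ is injective on $\poly_{n-1}$, where $n\geq 1$. If $p\in\poly_n$ and $W_kp=0$, then \eqref{eq:intertwine} gives $T_\xi p=0$ for all $\xi$, so that $p=0$. By induction, $W_k$ is bijective on each $\poly_n$.

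If $k$ is singular, then for some $n\geq 1$ there is a nonzero $p\in\poly_n$ which is annihilated by all $T_\xi$. Then $W_kp=0$, and $n\leq 2\kappa$ by \eqref{eq:euler}. Hence the singular multiplicities in the convex open set $\{\kappa(k)<m\}$ are the zeros of the polynomial $\prod_{n\leq 2m}\det(W_k|_{\poly_n})$, which equals $1$ at $k=0$. This implies the second statement.
\end{proof}

For regular $k$, Dunkl's intertwining operator is $V_k=W_k^{-1}$. The two kernels of this section are obtained by applying $V_k$ and $W_k$ termwise to $e_\lambda$:
\begin{align}
\Exp(\lambda,k,z)&=\sum_{n=0}^\infty\frac{1}{n!}V_k\bigl((\lambda^*)^n\bigr)(z)&&(k\in\kreg),\label{eq:expdef}\\
F(\lambda,k,z)&=\sum_{n=0}^\infty\frac{1}{n!}W_k\bigl((\lambda^*)^n\bigr)(z)=\sum_{n=0}^\infty\frac{1}{n!}(T_z^ne_\lambda)(0)&&(k\in K).\label{eq:fdef}
\end{align}

For real groups, the existence and holomorphy of the Dunkl kernel on $\kreg$ are due to Opdam \cite{bessel}. We estimate it by means of the differential equation along rays which de Jeu used in \cite{dunkltransform} for $\Re k\geq 0$. If one starts the integration away from the origin, then no condition on $\Re k$ is needed, at the price of a polynomial factor.

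\begin{proposition}\label{prop:exp}
The series \eqref{eq:expdef} defines a holomorphic function on $\C^N\times\kreg\times\C^N$, and $\Exp(\lambda,k,\,.\,)$ is the unique entire solution of $T_\xi f=(\lambda,\xi)f$ $(\xi\in\C^N)$ with $f(0)=1$. For all multi-indices $\beta,\gamma$ and all $\lambda,z\in\C^N$,
\begin{equation}\label{eq:expestimate}
|\partial_\lambda^\beta\partial_z^\gamma\Exp(\lambda,k,z)|\leq C_{\beta,\gamma}(k)\,(1+|\lambda|)^{2\kappa+|\gamma|}(1+|z|)^{2\kappa+|\beta|}e^{H(\lambda,z)},
\end{equation}
where $C_{\beta,\gamma}$ is locally bounded on $\kreg$.
\end{proposition}

\begin{proof}
Let $v_n=V_k((\lambda^*)^n)/n!$, so that $T_\xi v_n=(\lambda,\xi)v_{n-1}$. Put $\Phi_n=(v_n(gz))_{g\in G}$, and let $A$ be the diagonal operator on $\C^G$ with entries $(\lambda,gz)$. By \eqref{eq:euler},
\begin{equation}\label{eq:recursion}
Z\Phi_0=0,\qquad(n+Z)\Phi_n=A\Phi_{n-1}\quad(n\geq 1).
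\end{equation}
Thus $|\Phi_n|\leq|\lambda||z||\Phi_{n-1}|/(n-2\kappa)$ for $n>2\kappa$. Each $\Phi_n$ is holomorphic on $\C^N\times\kreg\times\C^N$, so the series converges locally uniformly to a holomorphic function, which solves the eigenfunction problem. If there were two distinct solutions, then the lowest homogeneous term of their difference would have positive degree and be annihilated by all $T_\xi$, contrary to regularity.

Since $v_n(z)$ is homogeneous of degree $n$ in both $\lambda$ and $z$, the kernel is bounded on the set $|\lambda||z|\leq 1$, locally uniformly in $k$. On this set $|H(\lambda,z)|\leq 1$. Suppose then that $r=|\lambda||z|>1$, and put $\Phi(t)=\sum_nt^n\Phi_n=(\Exp(\lambda,k,tgz))_{g\in G}$. By \eqref{eq:recursion} we have $\Phi'=(A-t^{-1}Z)\Phi$ for $t>0$, and therefore
\[
\frac{d}{dt}|\Phi|^2\leq 2\Bigl(H(\lambda,z)+\frac{2\kappa}{t}\Bigr)|\Phi|^2.
\]
Integration from $1/r$ to $1$ gives $|\Phi(1)|\leq|\Phi(1/r)|\,r^{2\kappa}e^{H(\lambda,z)+1}$, because $|H(\lambda,z)|\leq r$. This proves \eqref{eq:expestimate} for $\beta=\gamma=0$. The general case follows from Cauchy's inequalities on the polydiscs of radius $(1+|z|)^{-1}$ around $\lambda$ and of radius $(1+|\lambda|)^{-1}$ around $z$. Indeed, on their product $H$ differs from $H(\lambda,z)$ by at most a constant depending only on $N$.
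\end{proof}

We now come to the estimate on which the rest of the paper depends.

\begin{theorem}\label{thm:estimate}
Let $k\in K$ be arbitrary. Then, for all $\lambda,z\in\C^N$,
\begin{equation}\label{eq:crude}
|(T_z^ne_\lambda)(0)|\leq\bigl((1+2\kappa)|\lambda||z|\bigr)^n\quad(n=0,1,\dots),
\end{equation}
so that $F$ is entire, and
\begin{equation}\label{eq:festimate}
|F(\lambda,k,z)|\leq\exp\Bigl(H(\lambda,z)+3\bigl(\kappa|\lambda||z|\bigr)^{2/3}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\lambda$ and $z$. Let $Q\subset\C^N$ be the convex hull of the points $g^{\mathsf T}\lambda$ $(g\in G)$, where $g^{\mathsf T}$ is the transposed matrix, which is again unitary. For $\mu\in Q$, $s\in\refls$ and $0\leq t\leq 1$, the point
\[
\mu_{s,t}=(1-t)\mu+ts^{\mathsf T}\mu
\]
lies in $Q$. We can therefore define bounded operators $X$ and $Y$ on $C(Q)$ by
\[
X\phi(\mu)=(\mu,z)\phi(\mu),\qquad
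Y\phi(\mu)=\sum_{s\in\refls}k_s(\alpha_s,z)(\mu,\beta_s)\int_0^1\phi(\mu_{s,t})\,dt.
\]
For $y\in\C^N$ let $\phi_y(\mu)=e^{(\mu,y)}$. Then \eqref{eq:divided} shows that $(T_ze_\mu)(y)=\bigl((X+Y)\phi_y\bigr)(\mu)$. The map $y\mapsto\phi_y$ is entire with values in $C(Q)$, and the action of $T_z$ in the variable $y$ commutes with bounded operators on $C(Q)$. So we may iterate, and at $y=0$ we obtain
\begin{equation}\label{eq:transfer}
(T_z^ne_\lambda)(0)=\bigl((X+Y)^n1\bigr)(\lambda),\qquad F(\lambda,k,z)=\bigl(e^{X+Y}1\bigr)(\lambda).
\end{equation}
In the supremum norm $\|X\|\leq|\lambda||z|$ and $\|Y\|\leq 2\kappa|\lambda||z|$, which gives \eqref{eq:crude}.

For \eqref{eq:festimate} we take $a>0$ and pass to the equivalent norm
\[
\|\phi\|_{(a)}=\max_{\mu\in Q}e^{-a|\mu|^2}|\phi(\mu)|.
\]
The maximum of $\Re(\mu,z)$ on $Q$ is $H(\lambda,z)$, so
\begin{equation}\label{eq:xbound}
\|e^{tX}\|_{(a)}\leq e^{tH(\lambda,z)}\quad(t\geq 0).
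\end{equation}
To estimate $Y$, fix $\mu$ and $s$, and put $d=|\mu-s^{\mathsf T}\mu|$. Since $\mu-s^{\mathsf T}\mu=(\mu,\beta_s)\alpha_s$, we have $d=|(\mu,\beta_s)|$. Since $|s^{\mathsf T}\mu|=|\mu|$, we also have
\[
|\mu_{s,t}|^2=|\mu|^2-t(1-t)d^2.
\]
Hence the contribution of $s$ to $e^{-a|\mu|^2}|Y\phi(\mu)|$ is at most
\[
|k_s||z|\,\|\phi\|_{(a)}\;d\int_0^1e^{-at(1-t)d^2}\,dt.
\]
Suppose $d>0$. The integral is at most $1$, and it is also at most $2\int_0^{1/2}e^{-atd^2/2}\,dt\leq 4/(ad^2)$. It is therefore bounded by the geometric mean $2/(d\sqrt a)$ of these two numbers. It follows that
\begin{equation}\label{eq:ybound}
\|Y\|_{(a)}\leq\frac{2\kappa|z|}{\sqrt a},
\end{equation}
a bound which does not involve $\lambda$.

Now apply \eqref{eq:xbound} and \eqref{eq:ybound} in the Lie product formula $e^{X+Y}=\lim_n(e^{X/n}e^{Y/n})^n$. As $\|1\|_{(a)}\leq 1$, we find from \eqref{eq:transfer} that
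\[
|F(\lambda,k,z)|\leq e^{a|\lambda|^2}\|e^{X+Y}\|_{(a)}\leq\exp\Bigl(H(\lambda,z)+a|\lambda|^2+\frac{2\kappa|z|}{\sqrt a}\Bigr).
\]
If $\kappa|\lambda||z|\neq 0$, then the choice $a=(\kappa|z|/|\lambda|^2)^{2/3}$ yields \eqref{eq:festimate}. Otherwise $F(\lambda,k,z)=e^{(\lambda,z)}$, and \eqref{eq:festimate} is clear.
\end{proof}

\begin{remark}
Some unbounded factor besides $e^{H(\lambda,z)}$ is needed in \eqref{eq:festimate}, even for positive $k$. For $N=1$, $G=\{\pm1\}$ and $k=1$ one computes that $F(\lambda,k,z)=(1+\lambda z)e^{\lambda z}+\sinh\lambda z$. We do not claim that the exponent $2/3$ is optimal; we will only use that it is less than $1$.
\end{remark}

\section{The Dunkl transform for regular multiplicities}\label{sec:transform}

In Sections~\ref{sec:transform}--\ref{sec:intertwining} the group $G$ is real. For general $k$ the function $w_k$ is not locally integrable, but the quotient $w_k/c_k$ continues to an entire family of distributions. This was observed by Etingof \cite[Sections~3.2 and~4.3]{etingof}. Since we need locally uniform bounds, we give the details of his argument, replacing the appeal to Bernstein's theorem by a decomposition into sectors in the manner of Hepp \cite{hepp}.

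\begin{proposition}\label{prop:weight}
For each $k\in K$ there is a unique $\omega_k\in\schw'(\ga)$ such that
\begin{equation}\label{eq:moments}
\langle\omega_k,p\psi\rangle=(e^{\Delta_k/2}p)(0)\quad(p\in\poly).
\end{equation}
If $\Re k\geq 0$, then $\omega_k=w_k/c_k$. For each $f\in\schw(\ga)$ the function $k\mapsto\langle\omega_k,f\rangle$ is entire, and every point of $K$ has a neighborhood on which $|\langle\omega_k,f\rangle|\leq C\|f\|_m$, with $C$ and $m$ independent of $k$ and $f$.
\end{proposition}

\begin{proof}
We may assume that $G$ is non-trivial. Let $B\subset K$ be an open ball centered at $0$. We first show that there is a polynomial $b$ on $K$, with $b(0)\neq 0$, such that $b(k)\int_\ga fw_k\,dx$ extends from $B\cap\{\Re k\geq 0\}$ to a holomorphic function $J(k,f)$ on $B$, with $|J(k,f)|\leq C\|f\|_m$ for some $C$ and $m$.

Let $\alpha_1,\dots,\alpha_l$ be the simple roots. As coordinates on the positive chamber we use $y_j=(\alpha_j,x)>0$, together with the component $u$ of $x$ in the fixed space of $G$. Divide this chamber into $l!$ sectors according to the order of the $y_j$. After renumbering, a sector is given by $y_1>\dots>y_l>0$. There we substitute $y_j=t_1\cdots t_j$, where $t_1>0$ and $0<t_2,\dots,t_l<1$. A positive root is a combination of the simple roots with non-negative coefficients. If $j$ is the first index which occurs in $\alpha_s$, then
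\[
(\alpha_s,x)=t_1\cdots t_j\,q_s(t_2,\dots,t_l),
\]
where the polynomial $q_s$ is strictly positive on $[0,1]^{l-1}$. The Jacobian of the substitution is a monomial. Hence $\int_\ga fw_k\,dx$ is a finite linear combination of integrals
\[
\int\prod_{j=1}^lt_j^{a_j(k)}\Bigl\{f\bigl(gx(t,u)\bigr)\prod_{s\in\refls}q_s^{2k_s}\Bigr\}\,dt\,du\quad(g\in G),
\]
where the $a_j$ are affine functions with $\Re a_j(k)\geq 0$ for $\Re k\geq 0$. The function in braces is entire in $k$ and smooth up to the boundary in $(t,u)$. Together with all its derivatives it decreases rapidly in $(t_1,u)$, with bounds given by the norms of $f$, because $x(t,u)$ is polynomial and $|x(t,u)|\geq\max(t_1,|u|)$. Choose $n$ such that $\Re a_j+n\geq 0$ on $B$ for all exponents which occur, and integrate by parts $n$ times in each $t_j$, raising the power of $t_j$. The only boundary terms are those at $t_j=1$ for $j\geq 2$. The resulting integrals are holomorphic on $B$ and bounded by a multiple of a fixed norm of $f$. Their coefficients have products of factors $a_j(k)+i$, $1\leq i\leq n$, as denominators. We take for $b$ the product of all these factors.

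Let $m_p(k)$ be the right hand side of \eqref{eq:moments}, which is a polynomial in $k$. Evaluating Theorem~\ref{thm:known}(3) at the origin gives $\int_\ga p\psi w_k\,dx=c_km_p(k)$ for $\Re k\geq 0$. Consequently
\[
J(k,p\psi)=J(k,\psi)\,m_p(k)\quad(k\in B),
\]
and $J(0,\psi)\neq 0$. Let $k_0\in B$. Since $J(\,.\,,\psi)$ does not vanish identically, there is a closed disc $\{k_0+\zeta v:|\zeta|\leq 1\}\subset B$ on whose boundary circle it has no zeros. There are then $\delta>0$ and a neighborhood of $k_0$ such that, for $k$ in this neighborhood, the translated disc lies in $B$ and $|J(k+\zeta v,\psi)|\geq\delta$ for $|\zeta|=1$. For such $k$ the maximum principle gives
\[
|m_p(k)|\leq\max_{|\zeta|=1}|m_p(k+\zeta v)|\leq C\delta^{-1}\|p\psi\|_m\quad(p\in\poly).
\]
As $\poly\psi$ is dense in $\schw(\ga)$, the functional $p\psi\mapsto m_p(k)$ has a unique continuous extension $\omega_k$, which satisfies the same bound. For each $f$, the function $\langle\omega_k,f\rangle$ is a locally uniform limit of polynomials in $k$. Since $B$ and $k_0$ were arbitrary, all statements follow.
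\end{proof}

Let $k$ be regular. By \eqref{eq:expestimate}, all derivatives of $\Exp(-i\lambda,k,x)$ have polynomial growth on $\ga\times\ga$. We can thus define, for $f\in\schw(\ga)$ and $\lambda\in\ga$,
\begin{equation}\label{eq:generaldef}
D_kf(\lambda)=\langle\omega_k,f\,\Exp(-i\lambda,k,\,.\,)\rangle,\qquad E_kf(\lambda)=D_kf(-\lambda).
\end{equation}
The map $k\mapsto f\,\Exp(-i\lambda,k,\,.\,)$ is pointwise holomorphic and locally bounded in $\schw(\ga)$, hence holomorphic with values in $\schw(\ga)$. By Proposition~\ref{prop:weight}, $D_kf(\lambda)$ is therefore holomorphic on the connected set $\kreg$. It is the analytic continuation of \eqref{eq:classicaldef}. For $\Re k\geq 0$ the following theorem is contained in \cite{dunkltransform}.

\begin{theorem}\label{thm:inversion}
Let $k\in\kreg$ and $f,g\in\schw(\ga)$. Then:
\begin{enumerate}
\item $D_kT_\xi f=i\xi^*D_kf$ for all $\xi$.
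\item $D_k$ is a topological automorphism of $\schw(\ga)$, and $D_k^{-1}=E_k$.
\item $\langle\omega_k,gD_kf\rangle=\langle\omega_k,fD_kg\rangle$.
\item The distribution $f\omega_k$ has the same support as $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi$ be smooth, with all derivatives of polynomial growth. By \eqref{eq:divided}, $T_\xi\phi$ has the same property. Both sides of
\[
\langle\omega_k,(T_\xi(k)f)\phi\rangle=-\langle\omega_k,f\,T_\xi(k)\phi\rangle
\]
are entire in $k$, so this identity holds for all $k$ by Theorem~\ref{thm:known}(2). For a fixed regular $k$ we take $\phi=\Exp(-i\lambda,k,\,.\,)$ and obtain part (1).

Choose $m$ such that $|\langle\omega_k,\,.\,\rangle|\leq C\|\,.\,\|_m$. By \eqref{eq:expestimate}, $D_kf$ is smooth, and
\[
|\partial^\beta D_kf(\lambda)|\leq C_\beta\|f\|_{m'}(1+|\lambda|)^{2\kappa+m}
\]
for any integer $m'\geq m+2\kappa+|\beta|$. The exponent on the right does not depend on $f$. By part (1),
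\[
D_kf(\lambda)=(1+|\lambda|^2)^{-n}D_k\bigl((1-\Delta_k)^nf\bigr)(\lambda)
\]
for all $n$, and it follows that $D_k$ maps $\schw(\ga)$ continuously into itself. Theorem~\ref{thm:known}(3) extends to $\kreg$ by analytic continuation, and by parity it gives $E_k(p\psi)=i^n(e^{-\Delta_k/2}p)\psi$ for $p\in\poly_n$. As in \cite[Proposition~3.3]{paleywiener}, we then have
\[
E_kD_k(p\psi)=\sum_j\frac{(-i)^ni^{n-2j}}{j!}\Bigl(e^{-\Delta_k/2}\bigl(-\tfrac12\Delta_k\bigr)^jp\Bigr)\psi=\bigl(e^{-\Delta_k/2}e^{\Delta_k/2}p\bigr)\psi=p\psi,
\]
and in the same way $D_kE_k(p\psi)=p\psi$. Part (2) follows by density.

Theorem~\ref{thm:known}(1) also extends to $\kreg$ by analytic continuation, so that $\Exp(-i\lambda,k,x)$ is symmetric in $\lambda$ and $x$. Both sides in part (3) are therefore equal to the value of $\omega_k\otimes\omega_k$ on the Schwartz function $f(x)g(\lambda)\Exp(-i\lambda,k,x)$.

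Finally, suppose that $f\omega_k$ vanishes on an open set, and let $\chi$ be a test function supported in that set. Then $\chi f\omega_k=0$, so $D_k(\chi f)=0$, and $\chi f=0$ by part (2). Thus $\supp f\subset\supp f\omega_k$. The other inclusion is obvious.
\end{proof}

\section{The Paley--Wiener theorem}\label{sec:pw}

The proof has two steps. We first show that $p\mapsto W_kp(x)$ is given by a distribution supported in $\co(Gx)$, and then obtain the theorem by duality.

\subsection{The support of the inverse intertwiner}

The estimate \eqref{eq:festimate} has the right exponential type, but does not give polynomial growth on $\ga$. The Dunkl transform will supply temperedness, and the following lemma, a standard application of the Phragm\'en--Lindel\"of principle, combines the two.

\begin{lemma}\label{lem:pl}
Let $S\subset\ga$ be non-empty, compact and convex, and let $\eta\in\schw'(\ga)$. Suppose that $\widehat\eta$ coincides in $\test'(\ga)$ with the restriction of an entire function $h$ such that, for each $\e>0$,
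\begin{equation}\label{eq:minimaltype}
|h(\lambda)|\leq C_\e e^{I_S(\Im\lambda)+\e|\lambda|}\quad(\lambda\in\C^N).
\end{equation}
Then $\supp\eta\subset S$.
\end{lemma}

\begin{proof}
For $\chi\in\test(\ga)$ put $h_\chi(\lambda)=\int_\ga h(\lambda-\nu)\chi(\nu)\,d\nu$. This entire function again satisfies \eqref{eq:minimaltype}. On $\ga$ it is the convolution of a tempered distribution with a test function, so $|h_\chi(\xi)|\leq C(1+|\xi|)^M$ there, for some integer $M\geq 0$. Fix $\xi,\theta\in\ga$ with $|\theta|=1$, and consider
\[
\phi(\zeta)=(\zeta+i)^{-M}e^{i\zeta I_S(\theta)}h_\chi(\xi+\zeta\theta)\quad(\Im\zeta\geq 0).
\]
This function is $O(e^{\e|\zeta|})$ for each $\e>0$, and on the real axis it is bounded by $2^{M/2}C(1+|\xi|)^M$. By the Phragm\'en--Lindel\"of theorem \cite[\S5.62]{titchmarsh}, the same bound holds in the upper half plane. For $\zeta=it$ this says that
\[
|h_\chi(\xi+it\theta)|\leq 2^{M/2}C(1+|\xi|)^M(1+t)^Me^{I_S(t\theta)}\quad(t\geq 0).
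\]
Thus $h_\chi\in\pwslow_S$. Now $h_\chi$ is the Fourier transform of the product of $\eta$ and the function $y\mapsto\widehat\chi(-y)$. By Theorem~\ref{thm:classical}(1) this product is supported in $S$. Since $\chi$ can be chosen such that $\widehat\chi$ is nonzero at any prescribed point, the lemma follows.
\end{proof}

For $k\in\kreg$ and $x\in\ga$ we define tempered distributions $\eta_x$ and $\mu_x$ by
\begin{equation}\label{eq:etamu}
\langle\eta_x,f\rangle=\langle\omega_k,e_{ix}D_kf\rangle,\qquad
\langle\mu_x,f\rangle=(2\pi)^{-N}\int_\ga\widehat f(\lambda)\Exp(i\lambda,k,x)\,d\lambda.
\end{equation}
For $\Re k\geq 0$ these are the formulas for $W_kf(x)$ and $V_kf(x)$ in \cite[Theorem~5.1]{paleywiener}.

\begin{theorem}\label{thm:support}
Let $k\in\kreg$ and $x\in\ga$. Then $\eta_x$ and $\mu_x$ are supported in $\co(Gx)$, and
\[
\langle\eta_x,e_\lambda\rangle=F(\lambda,k,x),\qquad\langle\mu_x,e_\lambda\rangle=\Exp(\lambda,k,x)\quad(\lambda\in\C^N).
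\]
Furthermore, $\langle\eta_x,p\rangle=W_kp(x)$ and $\langle\mu_x,p\rangle=V_kp(x)$ for all $p\in\poly$.
\end{theorem}

\begin{proof}
Note that $H(-i\lambda,x)=I_{\co(Gx)}(\Im\lambda)$. By Fourier inversion, $\widehat\mu_x(\lambda)=\Exp(-i\lambda,k,x)$ on $\ga$. So the first two statements for $\mu_x$ follow from \eqref{eq:expestimate} and Theorem~\ref{thm:classical}(1).

Put $h(\lambda)=F(-i\lambda,k,x)$. We claim that $\widehat\eta_x=h$ in $\test'(\ga)$. We will use twice that, for $g\in\poly\psi$, the map $z\mapsto e_zg$ is entire with values in $\schw(\ga)$, so that its power series converges in $\schw(\ga)$.

If $f\in\poly\psi$, then $D_kf\in\poly\psi$. Since $\langle\omega_k,\phi\rangle=E_k\phi(0)$ for $\phi\in\schw(\ga)$, parts (1) and (2) of Theorem~\ref{thm:inversion} give
\[
\langle\eta_x,f\rangle=\sum_{n=0}^\infty\frac{1}{n!}\langle\omega_k,(ix^*)^nD_kf\rangle=\sum_{n=0}^\infty\frac{1}{n!}\langle\omega_k,D_kT_x^nf\rangle=\sum_{n=0}^\infty\frac{1}{n!}(T_x^nf)(0).
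\]
We apply this to $f=\widehat g=\int_\ga g(\lambda)e_{-i\lambda}\,d\lambda$, where $g\in\poly\psi$. The integral converges in $C^\infty(\ga)$, so $T_x^n$ may be applied under the integral sign. By \eqref{eq:crude} and the Gaussian decay of $g$, the summation may be performed there as well. The result is
\begin{equation}\label{eq:agree}
\langle\widehat\eta_x,g\rangle=\langle\eta_x,\widehat g\rangle=\int_\ga g(\lambda)h(\lambda)\,d\lambda\quad(g\in\poly\psi).
\end{equation}
The Fourier transform of the tempered distribution $\psi\widehat\eta_x-\psi h$ is the function
\[
y\mapsto\langle\widehat\eta_x,e_{-iy}\psi\rangle-\int_\ga e_{-iy}\psi h\,d\lambda.
\]
Expand $e_{-iy}$ in its power series; in the integral this is allowed because $h$ grows at most exponentially. All terms vanish by \eqref{eq:agree}. Hence $\psi\widehat\eta_x=\psi h$, and the claim follows since $\psi$ has no zeros.

By Theorem~\ref{thm:estimate}, $h$ satisfies \eqref{eq:minimaltype} for $S=\co(Gx)$. Lemma~\ref{lem:pl} now shows that $\supp\eta_x\subset\co(Gx)$. The entire functions $\langle\eta_x,e_{-i\lambda}\rangle$ and $h(\lambda)$ agree on $\ga$, hence on $\C^N$.

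The last statement follows for $p=(\lambda^*)^n$ by comparing the terms of degree $n$ in $\lambda$, and such powers span $\poly$.
\end{proof}

\subsection{The case of test functions}

For $\Re k\geq 0$, the next theorem is \cite[Conjecture~4.1]{paleywiener}.

\begin{theorem}[Paley--Wiener theorem, first version]\label{thm:pw}
Let $G$ be a finite real reflection group and let $k$ be regular, for instance $\Re k\geq 0$. Let $S\subset\ga$ be non-empty, $G$-invariant, compact and convex. Then $D_k$ is a topological isomorphism from $\test(S)$ onto $\pw_S$.
\end{theorem}

\begin{proof}
For $f\in\test(S)$, formula \eqref{eq:generaldef} defines $D_kf$ as an entire function. If $x\in S$, then $H(-i\lambda,x)\leq I_S(\Im\lambda)$ by the invariance of $S$. With $m$ as in the proof of Theorem~\ref{thm:inversion}, we thus obtain from \eqref{eq:expestimate} that
\[
|D_kf(\lambda)|\leq C\|f\|_m(1+|\lambda|)^{2\kappa+m}e^{I_S(\Im\lambda)}\quad(\lambda\in\C^N).
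\]
Apply this to $T_\xi^Mf\in\test(S)$, whose transform is $(i\xi^*)^MD_kf$, with $\xi$ running through a basis and $M$ arbitrary. We see that $D_k$ maps $\test(S)$ continuously into $\pw_S$. It is injective by Theorem~\ref{thm:inversion}(2).

To prove surjectivity, let $h\in\pw_S$. By Theorem~\ref{thm:classical}(1), $h=\widehat\phi$ for some $\phi\in\test(S)$. Put $\check h(\lambda)=h(-\lambda)$ and $f=D_k\check h\in\schw(\ga)$. Then
\[
D_kf(\lambda)=E_kD_k\check h(-\lambda)=h(\lambda)\quad(\lambda\in\ga),
\]
so it remains to show that $\supp f\subset S$. Let $g$ be a test function whose support is disjoint from $S$. Using Theorem~\ref{thm:inversion}(3) and $\check h=\int_S\phi(x)e_{ix}\,dx$, we find that
\[
\langle f\omega_k,g\rangle=\langle\omega_k,\check hD_kg\rangle=\int_S\phi(x)\langle\omega_k,e_{ix}D_kg\rangle\,dx=\int_S\phi(x)\langle\eta_x,g\rangle\,dx.
\]
For $x\in S$ we have $\supp\eta_x\subset\co(Gx)\subset S$ by Theorem~\ref{thm:support}, so the last integrand is zero. Thus $f\omega_k$ is supported in $S$, and by Theorem~\ref{thm:inversion}(4) so is $f$. The continuity of the inverse follows from the open mapping theorem.
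\end{proof}

The theorem allows us to determine all convex bodies for which its conclusion holds.

\begin{proposition}\label{prop:invariance}
Let $k$ be regular, and let $S\subset\ga$ be compact and convex with non-empty interior. Then $D_k\test(S)=\pw_S$ if and only if $sS=S$ for all $s\in\refls$ with $k_s\neq 0$.
\end{proposition}

\begin{proof}
If $G$ is replaced by the subgroup generated by these reflections, then the Dunkl operators do not change. Neither do $\Exp$, $\omega_k$ and $D_k$, which are determined by them. Hence the condition is sufficient by Theorem~\ref{thm:pw}.

Conversely, suppose that $D_k\test(S)=\pw_S$. Since $\pw_S$ is stable under multiplication by polynomials, Theorem~\ref{thm:inversion} shows that $\test(S)$ is stable under all $T_\xi$. Let $s\in\refls$ be such that $sS\neq S$. As $S$ is the closure of its interior, there is an interior point $x$ of $S$, lying on no reflecting hyperplane, such that $y=sx\notin S$. Take $f\in\test(S)$ with $f(x)=1$ and vanishing near all other points of $Gx$. Then $0=T_{\alpha_s}f(y)=-k_s/(\alpha_s,y)$, so $k_s=0$.
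\end{proof}

\section{Extending the intertwining operator}\label{sec:intertwining}

The operator $V_k$ was extended to an automorphism of $C^\infty(\ga)$ by de Jeu for $\Re k\geq 0$, see \cite[Theorem~5.1]{paleywiener}, and by Trim\`eche \cite{trimeche1} for non-negative $k$. Theorem~\ref{thm:support} gives such an extension for all regular $k$, and it also gives a local version. Call an open set $U\subset\ga$ \emph{saturated} if $\co(Gx)\subset U$ for all $x\in U$. Every union of invariant convex open sets is saturated.

\begin{theorem}\label{thm:intertwiner}
Let $G$ be real, $k$ regular, and $U\subset\ga$ open and saturated. Then
\[
V_kf(x)=\langle\mu_x,f\rangle,\qquad W_kf(x)=\langle\eta_x,f\rangle\quad(x\in U)
\]
define mutually inverse topological automorphisms of $C^\infty(U)$, which extend the operators on $\poly$ and satisfy $T_\xi V_k=V_k\partial_\xi$. If $f\in C^\infty(\ga)$ vanishes on $U$, then so do $V_kf$ and $W_kf$.
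\end{theorem}

\begin{proof}
The definitions make sense by Theorem~\ref{thm:support}, which also gives the last statement and the agreement on $\poly$. It is clear from \eqref{eq:etamu} and \eqref{eq:expestimate} that both formulas define continuous maps from $\schw(\ga)$ into $C^\infty(\ga)$.

Let $L\subset U$ be compact. The set $L'=\bigcup_{x\in L}\co(Gx)$ is a continuous image of the product of $L$ and a simplex, hence a compact subset of $U$. Choose $\chi\in\test(U)$ equal to $1$ near $L'$. For $f\in C^\infty(U)$ we then have $V_kf=V_k(\chi f)$ and $W_kf=W_k(\chi f)$ on $L$. Hence $V_k$ and $W_k$ map $C^\infty(U)$ continuously into itself. The identities $V_kW_k=W_kV_k=1$ and $T_\xi V_k=V_k\partial_\xi$ hold on $\poly$, which is dense in $C^\infty(U)$.
\end{proof}

The last statement for $W_k$ is the support property anticipated in \cite[Remark~5.2]{paleywiener}. We now pass to the transposes. For a compactly supported distribution $u$, put
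\[
{\mathcal F}_ku(\lambda)=\langle u,\Exp(-i\lambda,k,\,.\,)\rangle\quad(\lambda\in\C^N).
\]
Thus $D_kf={\mathcal F}_k(f\omega_k)$ for test functions $f$, and ${\mathcal F}_kT_\xi^tu=-i\xi^*{\mathcal F}_ku$.

\begin{theorem}[Paley--Wiener theorem, second version]\label{thm:pwdist}
Let $G$ be a finite real reflection group and let $k$ be regular. Let $S\subset\ga$ be non-empty, $G$-invariant, compact and convex. Then ${\mathcal F}_k$ is a linear isomorphism from $\cdist(S)$ onto $\pwslow_S$.
\end{theorem}

\begin{proof}
If $f\in C^\infty(\ga)$ vanishes near $S$, then it vanishes on an open $\e$-neighborhood of $S$. Such a neighborhood is saturated, so $V_kf$ and $W_kf$ vanish there too. The transposes $V_k^t$ and $W_k^t$ are therefore mutually inverse bijections of $\cdist(S)$. Since $V_ke_{-i\lambda}=\Exp(-i\lambda,k,\,.\,)$, the function ${\mathcal F}_ku$ is the Fourier transform of $V_k^tu$. Now apply Theorem~\ref{thm:classical}(1).
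\end{proof}

At a singular multiplicity the kernel $\Exp$ has a pole \cite{bessel}. The following result shows that no renormalization can rescue Theorem~\ref{thm:pwdist} there.

\begin{proposition}\label{prop:singular}
Let $S$ be as in Theorem~\ref{thm:pwdist} and let $k\in K$. There exists a linear bijection $\Lambda:\cdist(S)\to\pwslow_S$ with $\Lambda T_\xi^t=-i\xi^*\Lambda$ for all $\xi$ if and only if $k$ is regular.
\end{proposition}

\begin{proof}
For regular $k$ take $\Lambda={\mathcal F}_k$. For the converse, we first observe that $\sum_\xi\xi^*\pwslow_S$ has codimension at most one in $\pwslow_S$. To see this we may assume that $0\in S$, since a translation of $S$ corresponds to multiplication by an exponential. Then $I_S\geq 0$. If $h\in\pwslow_S$ and $h(0)=0$, then $h(\lambda)=\sum_j\lambda_j\int_0^1(\partial_jh)(t\lambda)\,dt$, and the integrals belong to $\pwslow_S$ by Cauchy's inequalities.

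If $\Lambda$ exists, it follows that $\sum_\xi T_\xi^t\cdist(S)$ has codimension at most one in $\cdist(S)$. Every polynomial which is annihilated by all $T_\xi$ defines a functional on $\cdist(S)$ vanishing on this subspace. Distinct polynomials define distinct functionals, since $\cdist(S)$ contains all derivatives of a point mass. Hence these polynomials form a space of dimension at most one, and $k$ is regular.
\end{proof}

As an application, consider the Dunkl translation of $f\in C^\infty(\ga)$, defined as in \cite{trimeche2} by
\[
\tau_xf(y)=\bigl\langle\mu_x\otimes\mu_y,\,(x',y')\mapsto W_kf(x'+y')\bigr\rangle\quad(x,y\in\ga).
\]
For Weyl groups and $k\geq 0$ the following inclusion is part of \cite[Theorem~5.1]{aas}.

\begin{corollary}
Let $G$ be real and $k$ regular. Then the distribution $f\mapsto\tau_xf(y)$ is supported in $\co(Gx)+\co(Gy)$.
\end{corollary}

\begin{proof}
This set is invariant, compact and convex. If $f$ vanishes near it, then so does $W_kf$. The function $W_kf(x'+y')$ then vanishes near the support of $\mu_x\otimes\mu_y$.
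\end{proof}

\section{The case of complex reflection groups}\label{sec:complex}

We return to an arbitrary finite reflection group $G\subset\textup{U}(N)$. In general there is no invariant real form of $\C^N$, so holomorphic functions and analytic functionals take the place of smooth functions and distributions. The estimates of Section~\ref{sec:estimates} are then all that is needed.

\begin{lemma}\label{lem:sup}
Let $k$ be regular, let $S\subset\C^N$ be non-empty, $G$-invariant, compact and convex, and let $\e>0$. Then there is a constant $C$ such that
\[
\sup_S|V_kp|+\sup_S|W_kp|\leq C\sup_{S_\e}|p|\quad(p\in\poly).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a complex Borel measure on $S$, and put $h(\lambda)=\int_SF(\lambda,k,z)\,d\nu(z)$. Since $H(\lambda,z)\leq I_S(\lambda)$ for $z\in S$, Theorem~\ref{thm:estimate} shows that $h\in\pwexp_S$. By Theorem~\ref{thm:classical}(2) there is an analytic functional $u$, carried by $S$, with $\langle u,e_\lambda\rangle=h(\lambda)$. Comparing homogeneous terms in $\lambda$, we see that $\langle u,p\rangle=\int_SW_kp\,d\nu$ for all $p\in\poly$. Hence
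\[
\Bigl|\int_SW_kp\,d\nu\Bigr|\leq C_\nu\sup_{S_\e}|p|.
\]
Thus the functions $W_kp|_S$ with $\sup_{S_\e}|p|\leq 1$ form a weakly bounded subset of $C(S)$, which is bounded by the uniform boundedness principle. The proof for $V_k$ is the same, with $\Exp$ and \eqref{eq:expestimate} in place of $F$ and \eqref{eq:festimate}.
\end{proof}

\begin{theorem}\label{thm:holintertwiner}
Let $k$ be regular, and let $\Omega\subset\C^N$ be non-empty, $G$-invariant, open and convex. Then $V_k$ and $W_k$ extend uniquely to mutually inverse topological automorphisms of $\hol(\Omega)$, and $T_\xi V_k=V_k\partial_\xi$ on this space.
\end{theorem}

\begin{proof}
Each compact subset $L$ of $\Omega$ lies in the invariant compact convex set $S=\co(GL)\subset\Omega$, and $S_\e\subset\Omega$ for small $\e$. By Lemma~\ref{lem:sup}, $V_k$ and $W_k$ are therefore continuous on $\poly$ for the topology of $\hol(\Omega)$. Since $\Omega$ is convex, $\poly$ is dense in $\hol(\Omega)$. Both operators and their identities extend by continuity.
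\end{proof}

\begin{theorem}[Paley--Wiener theorem, third version]\label{thm:pwcomplex}
Let $G$ be a finite complex reflection group and let $k$ be regular. Let $S\subset\C^N$ be non-empty, $G$-invariant, compact and convex. Then the map which sends $u$ to
\[
\lambda\mapsto\langle u,\Exp(\lambda,k,\,.\,)\rangle
\]
is a linear isomorphism from the analytic functionals carried by $S$ onto $\pwexp_S$.
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:holintertwiner} with $\Omega=\C^N$. By continuity, $V_ke_\lambda=\Exp(\lambda,k,\,.\,)$, and Lemma~\ref{lem:sup} holds for all entire functions. Let $u$ be carried by $S$. Applying the lemma to the invariant compact convex set $S_\e$, we obtain
\[
|\langle u,V_kf\rangle|\leq C_\e\sup_{S_\e}|V_kf|\leq C'_\e\sup_{S_{2\e}}|f|\quad(f\in\hol(\C^N)).
\]
So $V_k^tu$ is carried by $S$, and for the same reason so is $W_k^tu$. Thus $V_k^t$ is a bijection of the analytic functionals carried by $S$. Since $\langle u,\Exp(\lambda,k,\,.\,)\rangle=\langle V_k^tu,e_\lambda\rangle$, the result follows from Theorem~\ref{thm:classical}(2).
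\end{proof}

\end{document}
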